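\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\M}{{\mathbb{M}}}
\DeclareMathOperator{\Soc}{Soc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defis}[lem]{Definitions}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[The socle of a Leavitt path algebra via lowest terms]{The socle of a Leavitt path algebra via lowest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aranda Pino, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina that the socle of a Leavitt path algebra $L$ is generated by the line points and is locally matricial. The main step is that every nonzero left ideal contains a copy of $Lw$ for some vertex $w$. This follows by looking at terms of lowest degree, and it takes the place of the Reduction Theorem. The proof starts from the defining relations and is valid for arbitrary graphs.
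\end{abstract}

\maketitle

\section*{Introduction}

The Leavitt path algebra $L=L_K(E)$ of a graph $E$ over a field $K$ was defined in \cite{AA} and \cite{AMP}. Much of its theory, for which we refer to the book \cite{AAS}, consists in reading ring-theoretic properties of $L$ from the graph.

An early result of this kind concerns the socle, the sum of the minimal left ideals. For row-finite graphs, Aranda Pino, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina proved in \cite{AMMS1} that the minimal left ideals are, up to isomorphism, the left ideals $Lv$ with $v$ a line point. They deduced their main theorem: the socle is the ideal generated by the line points, or equally by their hereditary saturated closure, and it is a locally matricial algebra. In \cite{AMMS2} they treated countable graphs and showed that the socle is a direct sum of matrix algebras. Abrams, Rangaswamy and Siles Molina \cite{ARS} extended the description by line points to arbitrary graphs, and shortened the proof that $Lv$ is minimal for a line point $v$. There are versions for Kumjian--Pask algebras \cite{BH} and for a class of Steinberg algebras \cite{CGMMR}. Ko\c{c} and \"Ozayd{\i}n \cite{KO} reach the simple projective modules through a description of all finitely generated projective modules.

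The usual proof passes through the Reduction Theorem (\cite[Proposition 3.1]{AMMS1}, \cite[Theorem 2.2.11]{AAS}), which says that a nonzero element can be multiplied into either a nonzero multiple of a vertex or a nonzero Laurent polynomial in a cycle without exits. One first removes the ghost edges, then carries out a combinatorial analysis of the closed paths that remain and of their exits. A further argument excludes the second alternative for minimal left ideals. The most recent proof that we know, by Abrams, Mantese and Tonolo \cite[Proposition 3.13]{AMT}, also follows this route.

Our observation is that everything after the first stage can be omitted. Once the ghost edges are gone, one more multiplication gives an element
$$w+(\hbox{terms of positive degree}),$$
with $w$ a vertex. Right multiplication by this element preserves lowest terms in $Lw$, so it is injective there, \emph{whatever the other terms are}. Hence every nonzero left ideal contains a copy of $Lw$, and a minimal one equals that copy. No closed paths have to be compared, and exits and Laurent polynomials never appear. We also do without semiprimeness, idempotent generators of minimal left ideals, direct limits of subgraphs, and the realization of ideals as Leavitt path algebras. No result on Leavitt path algebras is quoted in the proofs.

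The theorems on the socle are not new, and several ingredients have precedents. The removal of ghost edges and the multiplication by the ghost of a shortest path are the opening moves of \cite[Proposition 3.1]{AMMS1}, and go back to \cite{AA}. The closest antecedent of our main step is \cite[Lemma 3.10]{AMT}, where injectivity is proved for a polynomial in a single cycle and applied after the Reduction Theorem. Lemma \ref{orthonormal} is a variant of computations in \cite[Proposition 1.9]{ARS} and \cite[Lemmas 3.3 and 3.9]{AMT}. What we add is the use of injectivity for arbitrary higher terms, in place of the Reduction Theorem.

There are four sections. Section 1 fixes notation and checks the basic facts. In Section 2 we show that $Lv$ is minimal exactly when $v$ is a line point. Section 3 contains the embedding just described and the resulting classification of minimal left ideals. In Section 4 we compute the socle and exhibit matrix units for it.

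\section{Definitions and basic facts}

A \emph{graph} $E=(E^0,E^1,r,s)$ has a set $E^0$ of vertices, a set $E^1$ of edges, and range and source maps $r,s\colon E^1\to E^0$. We impose no finiteness or countability condition. A vertex is a \emph{sink}, is \emph{regular}, or is an \emph{infinite emitter} according as the set of edges that it emits is empty, finite and nonempty, or infinite. Row-finite graphs are those without infinite emitters.

A \emph{path} $p$ of length $l(p)=n\ge1$ is a sequence of edges $e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$; it goes from $s(p)=s(e_1)$ to $r(p)=r(e_n)$. Vertices count as paths of length $0$. We say that $p$ \emph{extends} $q$ if $p=qt$ for a path $t$. A path of positive length is \emph{closed} if its source is its range, and it is a \emph{cycle} if moreover its edges have distinct sources. Every closed path contains a cycle.

The \emph{tree} $T(v)$ is the set of ranges of the paths starting at $v$. A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$. It is \emph{saturated} if it contains each regular vertex all of whose outgoing edges end in $H$. The \emph{hereditary saturated closure} of $X\subseteq E^0$ is the least set with both properties that contains $X$.

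Fix a field $K$. The \emph{Leavitt path algebra} $L=L_K(E)$ is the $K$-algebra presented by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\begin{enumerate}
\item $s(e)e=e=er(e)$;
\item $r(e)e^*=e^*=e^*s(e)$;
\item $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in E^1$;
\item $v=\sum_{s(e)=v}ee^*$ for each regular vertex $v$.
\end{enumerate}
The relations show that $L$ has a $K$-linear involution $*$ which fixes the vertices and interchanges $e$ and $e^*$. They also show that $L$ is $\Z$-graded, with $v$, $e$, $e^*$ of degrees $0$, $1$, $-1$. The \emph{lowest} and \emph{highest terms} of a nonzero element are its nonzero homogeneous components of least and greatest degree. Finite sums of distinct vertices are local units, so $x\in Lx$ for all $x\in L$. We write $I(X)$ for the ideal generated by $X$.

By (1)--(3), for paths $p$ and $q$,
\begin{equation}\label{product}
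q^*p=\begin{cases} t&\hbox{if }p=qt,\\ t^*&\hbox{if }q=pt,\\ 0&\hbox{if neither path extends the other.}\end{cases}
\end{equation}
Hence $L$ is spanned by the \emph{monomials} $pq^*$, where $p,q$ are paths with $r(p)=r(q)$.

The following fact is standard. We recall its proof by the action on paths (compare \cite{C}).

\begin{lem}\label{nonzero}
Every monomial is nonzero.
\end{lem}
\begin{proof}
Take a vector space whose basis consists of the infinite paths $e_1e_2\cdots$ and the finite paths ending at a nonregular vertex. Let $v$ fix the basis elements starting at $v$, let $e$ send $\xi$ to $e\xi$ when $s(\xi)=r(e)$, and let $e^*$ send $e\xi$ to $\xi$. In each case all other basis elements go to $0$. These operators satisfy the defining relations; (4) holds because a basis element starting at a regular vertex has a first edge. Some basis element starts at any given vertex, so vertices are nonzero in $L$. Finally, $p^*(pq^*)q=r(p)$.
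\end{proof}

\section{Minimal left ideals generated by a vertex}

We begin with the left ideals $Lv$. For a line point, one orthogonality relation will give both the minimality of $Lv$ and, in Section 4, the structure of the socle.

\begin{defis}
Following \cite{AMMS1}, a vertex $v$ is a \emph{line point} if no vertex of $T(v)$ emits two distinct edges or lies on a cycle. The set of line points is $P_l(E)$. For a vertex $v$, put
$$B_v=\{pq^*\mid r(p)=r(q),\ s(q)=v\}\subseteq L.$$
This set spans $Lv$. Two expressions for the same element of $L$ count as one member of $B_v$.
\end{defis}

\begin{lem}\label{orthonormal}
If $v$ is a line point, then $a^*b=\delta_{a,b}\,v$ for all $a,b\in B_v$.
\end{lem}
\begin{proof}
Each vertex of $T(v)$ emits at most one edge. Therefore, of two paths starting at $v$, one extends the other; and by (4), $tt^*=s(t)$ for every path $t$ starting in $T(v)$. Since $pq^*=(pt)(qt)^*$ for such a path $t$ starting at $r(q)$, we can write $a=pq^*$ and $b=p'q^*$ with the same $q$.

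If $a=b$, then $a^*b=qp^*pq^*=qq^*=v$. If $a\ne b$, then $p$ and $p'$ are different paths ending at $r(q)$. Neither extends the other, because no closed path is based at $r(q)\in T(v)$. So $p^*p'=0$, and $a^*b=0$.
\end{proof}

\begin{theor}\label{vertices}
The left ideal $Lv$ is minimal if and only if the vertex $v$ is a line point.
\end{theor}
\begin{proof}
Let $v$ be a line point and let $0\ne x=\sum_{b\in B_v}k_bb\in Lv$. Choose $b$ with $k_b\ne0$. By Lemma \ref{orthonormal}, $b^*x=k_bv$, so $Lx=Lv$. Thus $Lv$ is minimal.

Conversely, let $Lv$ be minimal. For $0\ne x\in vLv$ we have $v=yx$ for some $y\in L$, and then $v=(vyv)x$. So the graded ring $vLv$ is a division ring. Let $p$ be a path from $v$ to a vertex $w$. If $w$ emitted two distinct edges $e$ and $f$, then $(pe)(pe)^*$ and $(pf)(pf)^*$ would be nonzero elements of $vLv$ with zero product, which is impossible.

If a cycle $c$ were based at $w$, then $u=pcp^*$ would be a nonzero element of $vLv$, homogeneous of positive degree. Let $d\in vLv$ be the inverse of the nonzero element $v+u$, with lowest term $d'$ and highest term $d''$. Then $d'$ and $d''u$ are nonzero homogeneous components of $d(v+u)$, of different degrees. This contradicts $d(v+u)=v$.
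\end{proof}

\section{Arbitrary minimal left ideals}

We now pass from vertices to arbitrary elements. The first lemma is the lowest term argument, and the second shows that it can always be applied.

\begin{lem}\label{lowest}
Let $y=k_1p_1+\dots+k_np_n$, where $n\ge1$, the $k_i$ are nonzero scalars, the $p_i$ are distinct paths ending at $w$, and $p_1$ has least length among them. Then $ap_1^*y\ne0$ for every nonzero $a\in Lw$. In particular, $y\neq0$.
\end{lem}
\begin{proof}
By \eqref{product}, for $i>1$ the product $p_1^*p_i$ is zero or a path of positive length. Hence
$$p_1^*y=k_1w+(\hbox{terms of positive degree}).$$
Let $a'$ be the lowest term of $a$. Since $aw=a$, we have $a'w=a'$. So the component of $ap_1^*y$ in the degree of $a'$ is $k_1a'\ne0$. For the last assertion take $a=w$.
\end{proof}

\begin{lem}\label{real}
For every nonzero $x\in L$ there is a path $\mu$ such that $x\mu$ is a nonzero linear combination of paths.
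\end{lem}
\begin{proof}
Choose a vertex $v$ with $xv\ne0$ and replace $x$ by $xv$. Then $x$ is a linear combination of monomials $pq^*$ with $s(q)=v$ and $l(q)\le n$, for some $n$. We use induction on $n$. If $n=0$, or if $v$ is a sink, then every $q$ equals $v$ and we take $\mu=v$. Otherwise it suffices to find an edge $e$ with $xe\ne0$, because the inductive hypothesis applies to $xe$ by \eqref{product}. If $v$ is regular, such an edge exists since $x=\sum_{s(e)=v}xee^*$. This finishes the proof for row-finite graphs.

If $v$ is an infinite emitter, write $x=y+\sum_{e\in F}x_ee^*$, where $F\subseteq s^{-1}(v)$ is finite and $y$ is a linear combination of paths ending at $v$. If $y=0$, then $x=\sum_{e\in F}xee^*$ and we conclude as before. If $y\ne0$, choose $f\in s^{-1}(v)\setminus F$. Then $xf=yf$ is a nontrivial linear combination of distinct paths ending at $r(f)$, so it is nonzero by Lemma \ref{lowest}.
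\end{proof}

\begin{prop}\label{embedding}
Every nonzero left ideal $M$ of $L$ contains a submodule isomorphic to $Lw$ for some vertex $w$.
\end{prop}
\begin{proof}
Take $0\ne x\in M$ and $\mu$ as in Lemma \ref{real}. Then $y=x\mu$ has the form considered in Lemma \ref{lowest}, with $w=r(\mu)$. The module homomorphism
$$\varphi\colon Lw\to M,\qquad \varphi(a)=ap_1^*x,$$
is injective, because $\varphi(a)\mu=ap_1^*y\ne0$ whenever $a\ne0$.
\end{proof}

\begin{theor}\label{minimal}
A left ideal of $L$ is minimal if and only if it is isomorphic, as a left $L$-module, to $Lv$ for some $v\in P_l(E)$.
\end{theor}
\begin{proof}
By Proposition \ref{embedding}, a minimal left ideal is isomorphic to $Lv$ for some vertex $v$. Both implications now follow from Theorem \ref{vertices}.
\end{proof}

\begin{exem}
Let $E$ have one vertex $w$ and one loop $c$, so that $L\cong K[t,t^{-1}]$. The left ideal $L(w+c)$ contains no vertex, which is why the Reduction Theorem needs its second alternative. It is nevertheless isomorphic to $Lw$, through $a\mapsto a(w+c)$. Asking only for an isomorphic copy of $Lw$ is what removes the distinction between the two cases.
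\end{exem}

\section{The socle and its structure}

Let $\Soc(L)$ be the sum of the minimal left ideals of $L$, understood to be $0$ if there are none. We can now prove the main theorem of \cite{AMMS1}.

\begin{theor}\label{socle}
For any graph $E$,
$$\Soc(L)=I(P_l(E))=I(H),$$
where $H$ is the hereditary saturated closure of $P_l(E)$. This ideal is also the sum of the minimal right ideals of $L$.
\end{theor}
\begin{proof}
Put $J=I(P_l(E))$. If $M$ is a minimal left ideal, Theorem \ref{minimal} gives a line point $v$ and an isomorphism $\varphi\colon Lv\to M$. Then $M=Lv\varphi(v)\subseteq J$. Conversely, $J$ is the sum of the left ideals $Lva$ with $v\in P_l(E)$ and $a\in L$. Each is a homomorphic image of the simple module $Lv$, and so is zero or minimal. Hence $\Soc(L)=J$.

The set $J\cap E^0$ is hereditary because $r(e)=e^*s(e)e$. It is saturated because $v=\sum_{s(e)=v}e\,r(e)\,e^*$ for regular $v$. So it contains $H$, and $J=I(H)$. Finally, the involution preserves $J$ and interchanges minimal left and minimal right ideals.
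\end{proof}

\begin{corol}
$\Soc(L)\ne0$ if and only if $E$ has a line point.
\end{corol}

It remains to describe the socle as an algebra. For a nonempty set $B$, let $\M_B(K)$ be the algebra of $B\times B$ matrices over $K$ with finitely many nonzero entries. It is simple and has local units. An algebra is \emph{locally matricial} if it is a direct limit of finite direct products of algebras $\M_n(K)$ with $n$ finite.

\begin{theor}\label{structure}
For any graph $E$ there is a set $V\subseteq P_l(E)$ such that
$$\Soc(L)=\bigoplus_{v\in V}I(v)\cong\bigoplus_{v\in V}\M_{B_v}(K)$$
as $K$-algebras. In particular, $\Soc(L)$ is locally matricial.
\end{theor}
\begin{proof}
Let $v$ be a line point. The elements $ab^*$ with $a,b\in B_v$ span $I(v)=(Lv)(Lv)^*$. By Lemma \ref{orthonormal}, for $a,b,c,d\in B_v$,
$$(ab^*)(cd^*)=\delta_{b,c}\,ad^*\qquad\hbox{and}\qquad a^*(cd^*)b=\delta_{a,c}\,\delta_{d,b}\,v.$$
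The first equation says that they multiply as matrix units, and the second that they are linearly independent. Thus $I(v)\cong\M_{B_v}(K)$.

Choose $V\subseteq P_l(E)$ so that each of these ideals occurs exactly once among the $I(v)$ with $v\in V$. By Theorem \ref{socle} their sum is $\Soc(L)$. Being simple algebras, two different ones have zero intersection, and hence zero product. An element of $I(v)$ that lies in the sum of the others is therefore annihilated by $I(v)$, and so is $0$. Thus the sum is direct.

Restricting to finitely many $v\in V$, and to a finite subset of each $B_v$, gives a subalgebra which is a finite product of full matrix algebras. These subalgebras form a directed family with union $\Soc(L)$.
\end{proof}

\begin{rema}
It is also noted in \cite{AMMS1} that the socle is the Leavitt path algebra of an acyclic graph. This can be read off from Theorem \ref{structure}. For each $v\in V$, take a graph with vertex set $B_v$ and one edge from each $b\ne v$ to $v$. In this row-finite acyclic graph the sink $v$ is a line point that generates the whole algebra as an ideal, and exactly $|B_v|$ paths end at it. Its Leavitt path algebra is therefore $\M_{B_v}(K)$, by the first paragraph of the preceding proof. The disjoint union of these graphs realizes $\Soc(L)$.
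\end{rema}

\end{document}
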